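# Comical sets: the original triangulation conjecture, the fillable boxes, and cartesian closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doherty, Kapulkin and Maehara proved that triangulation is a Quillen equivalence from comical to complicial sets, after strengthening the definition of a comical set. We show that the strengthening is unnecessary, which proves the conjecture of Campion, Kapulkin and Maehara as originally posed. Still weaker axioms suffice: the only boxes one needs to fill come from dimensions one and two by tensoring with boundary inclusions. We also determine exactly which faces parallel to the filling direction must be marked for a box to be fillable. Finally, with at least one connection, all the comical model structures are cartesian, and triangulation preserves products up to weak equivalence.

## 1. Introduction

### Previous results

Campion, Kapulkin and Maehara [CKM] introduced comical sets as a cubical model of higher categories. They conjectured that triangulation $T\colon \mathsf{cSet}^+\to\mathsf{sSet}^+$ is a Quillen equivalence with Verity's complicial sets.

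Doherty, Kapulkin and Maehara [DKM] proved this for a modified definition, which demands fillers for more boxes. They assumed at least one connection, and Doherty [D1] removed that assumption. Whether the modified model structures agree with the original ones is left open in [DKM, Remark 2.3].

A still larger class of boxes is due to Steiner. In the strict setting, where fillers are unique, he showed that it can be replaced by the class later used in [CKM]; see [S, Definition 2.7 and Remark 2.15].

Compatibility of the cartesian product of cubical sets with connections with the homotopy theory was proved for $\infty$-groupoids by Maltsiniotis [M], and for $(\infty,1)$-categories by Doherty [D2]. To my knowledge these are the best previous results on the questions treated here.

### Box types

Let $\square$ be any of the four cube categories generated by faces, degeneracies, and none, one or both of the connections $\min$ and $\max$. A *marked cubical set* is a presheaf on $\square$ with a set of marked cubes of positive dimension that includes the degenerate cubes.

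We identify the faces of $\square^n$ with the words in $W_n=\{0,1,∗\}^n$. The dimension of a word is its number of stars. The word $∗\cdots∗$ is the *top face*, and faces of codimension one are *facets*. Write $\bar a=1-a$.

A *box type* consists of integers $1\le i\le n$, an element $\varepsilon\in\{0,1\}$, and a set $M\subseteq W_n$ of words with $i$-th letter $∗$ that contains the top face. We denote the box type by $M$. Let $F$ be the facet with $i$-th letter $\varepsilon$. There are two associated maps.

- The *box inclusion* $j_M\colon\sqcap_M\to\square_M$. Here $\square_M$ is $\square^n$ with the faces in $M$ marked, and $\sqcap_M$ omits $F$ and the top face.
- For $n\ge2$, the *marking extension* $e_M$. Its domain is $\square_M$ with all facets except $F$ also marked. Its codomain has $F$ marked as well.

For $a\in\{0,1\}$, define $S^a_q\subseteq D^a_q\subseteq C^a_q\subseteq W^a_q:=W_q$ as follows.

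- $C^a_q$ consists of the words not beginning with $\bar a$.
- $D^a_q$ consists of the words not beginning with $a^r\bar a$ for any $r\ge0$.
- $S^a_q$ consists of the words in which each $a$ is preceded by an even number of stars, and each $\bar a$ by an odd number.

Given $(n,i,\varepsilon)$ and $L,R\in\{S,D,C,W\}$, put
$$[L,R]=\{\,u^{\mathrm{rev}}\,{∗}\,v : u\in L^{\bar\varepsilon}_{i-1},\ v\in R^{\bar\varepsilon}_{n-i}\,\},$$
where $u^{\mathrm{rev}}$ is $u$ read backwards. The marking $[C,C]$ is that of [CKM], the marking $[D,D]$ is that of [DKM], and $[S,S]$ is Steiner's.

We call $[C,W]$ and $[W,C]$ *one-sided*. For $\varepsilon=1$, the first is the "strongly comical" marking of [DKM]. In terms of the lax Gray product, the one-sided box inclusions are the maps
$$(\partial\square^l\to\square^l)\mathbin{\hat\otimes} j\mathbin{\hat\otimes}(\partial\square^r\to\square^r),$$
where $j$ is one of the six comical box inclusions of dimension at most two.

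### New results

A *variant* is a choice of $k\in\mathbb N\cup\{\infty\}$, together with a choice of whether to impose saturation. Its *extra maps* are the markers $\square^m\to\widetilde\square^m$ for $m>k$, which mark the top face, and, in the saturated case, the Rezk maps recalled in §2.

A set of maps *pseudo-generates* a model structure if a map with fibrant codomain is a fibration exactly when it has the right lifting property (RLP) against that set.

**Theorem A.** *Let $\mathcal F$ be a set of box types. Suppose that, for each $(n,i,\varepsilon)$, every member of $\mathcal F$ contains $[S,S]$, and each of the two one-sided markings contains a member of $\mathcal F$.*

*For every variant and each of the four cube categories, $\mathsf{cSet}^+$ has a model structure whose cofibrations are the monomorphisms and which is pseudo-generated by the extra maps and the maps $j_M,e_M$ for $M\in\mathcal F$. This model structure does not depend on $\mathcal F$. Triangulation is a left Quillen equivalence from it to the corresponding complicial model structure.*

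*In particular, the model structures of [CKM] and [DKM] are equal, and the conjecture of [CKM] holds.*

The case $\mathcal F=\{[D,D]\}$ is the theorem of [DKM] and [D1]. We call the common model structure *comical*. The next result shows that the bound $[S,S]$ is exact.

**Theorem B.** *For any box type $M$, the map $j_M$ is a weak equivalence in the $k$-trivial comical model structure, saturated or not, if and only if $M$ contains every word of $[S,S]$ of dimension at most $k$.*

**Theorem C.** *In every variant, the comical model structure is cartesian monoidal if and only if $\square$ has at least one connection. In that case the natural maps*
$$X\circledast Y\to X\times Y,\qquad T(X\times Y)\to TX\times TY$$
*are weak equivalences for all $X,Y$. Here $\circledast$ is the pseudo Gray product of [CKM].*

The folds in §3 are inspired by the folding operations for strict cubical categories in [ABS]. The operator $N$ in §5 is adapted from Doherty's standard decomposition cubes [D2].

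## 2. Results used

**(R1)** For every variant there is a model structure on $\mathsf{cSet}^+$ whose cofibrations are the monomorphisms and which is pseudo-generated by $j_{[D,D]}$, $e_{[D,D]}$ and the extra maps [DKM, Theorem 2.7]. Triangulation is a left Quillen equivalence from it to the corresponding complicial model structure ([DKM, §5] and [D1]).

The model structures of [CKM, Theorems 3.3 and 3.6] are defined in the same way from $[C,C]$, with both connections. The triangulation in [CKM] is followed by the pre-complicial reflection, which is itself a left Quillen equivalence.

The *Rezk maps* are
$$(\partial\square^l\to\square^l)\mathbin{\hat\otimes}(L\to L')\mathbin{\hat\otimes}(\partial\square^r\to\square^r).$$
Here $L$ is one of four complexes made of two marked squares glued along an edge. In each square, either the edges 0∗ and ∗1, or the edges ∗0 and 1∗, are marked. The complex $L'$ is obtained by marking all edges.

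**(R2)** A cofibration is trivial if and only if it lifts against all fibrations between fibrant objects. A left adjoint is left Quillen if it preserves cofibrations and sends a pseudo-generating set to trivial cofibrations [JT, Lemma 7.14 and Proposition 7.15].

**(R3)** The complicial model structures are cartesian [V, OR].

**(R4)** Every map in $\square$ factors uniquely as a surjection followed by a face map, and the surjections are the composites of degeneracies and connections. Every cube of a cubical set is uniquely $x\pi$ with $x$ nondegenerate and $\pi$ surjective. The nondegenerate cubes of the geometric product $X\otimes Y$ correspond bijectively to pairs of nondegenerate cubes. See [GM] and [DKM, §1.3].

Colimits in $\mathsf{cSet}^+$ are computed on underlying cubical sets, and their marked cubes are the images of marked cubes. A cube of $X\times Y$ is marked when both components are marked. Subcomplexes always carry the inherited marking.

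If $M\subseteq M'$, then $j_{M'}$ and $e_{M'}$ are pushouts of $j_M$ and $e_M$, respectively.

## 3. Folding, and the proof of Theorem A

Fix a map $\rho\colon X\to Y$ such that both $\rho$ and $Y\to\square^0$ have the RLP against $j_M$ and $e_M$ for all one-sided $M$. Then so does $X\to\square^0$.

Call a box type $M$ *good* if $\rho$ has the RLP against $j_M$ and, when $n\ge2$, the map $X\to\square^0$ has the RLP against $e_M$. In that case $\rho$ also has the RLP against $e_M$, because $e_M$ is the identity on underlying cubical sets.

One-sided markings are good, and any marking containing a good one is good. We will prove that $[S,S]$ is good.

### Folds

For $a\in\{0,1\}$, define functions $f_a,h_a$ from $W_2$ to subsets of $W_2$ by
$$
\begin{aligned}
f_a(a\bar a)&=\{aa\},& f_a(a∗)&=\varnothing,& f_a(∗\bar a)&=\{a∗,\ ∗\bar a\},\\
h_a(\bar aa)&=\{aa\},& h_a(∗a)&=\varnothing,& h_a(\bar a∗)&=\{∗a,\ \bar a∗\}.
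\end{aligned}
$$
Every other word $w$ is sent to $\{w\}$. The *free edges* of $f_a$ are $\bar a∗$ and $∗a$. Those of $h_a$ are $∗\bar a$ and $a∗$.

A *fold* $\varphi$ on $W_n$ applies one of these four functions in two fixed adjacent positions and leaves the other letters unchanged. The letters of a word in these two positions form its *block*. All words in $\varphi(w)$ have the same dimension as $w$.

A fold is *permitted* for $(i,\varepsilon)$ if the block of $F$ is ∗∗ or a free edge. For a box type $M$, put
$$\varphi^{*}M=\{w : w_i=∗,\ \varphi(w)\subseteq M\}.$$

**Lemma 1.** *If $\varphi$ is permitted and $\varphi^{*}M$ is good, then $M$ is good.*

*Proof.* The argument involves only faces. The class of one-sided markings is invariant under reversing words and under exchanging $0$ with $1$. It therefore suffices to treat $f_0$, whose free edges are 1∗ and ∗0.

**Step 1: an auxiliary cube.** Insert a new coordinate $t$ between the two folded positions. Write the faces of $\square^{n+1}$ as $ucv$, where $c$ has three letters and its middle letter is the coordinate $t$.

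Let $B$ be $\square^{n+1}$ with the face $ucv$ marked exactly when $c$ occurs in the column "$c$" below. The last two columns list the facets of $c$ other than $c^-$.

| Row | $c$ | $c^-$ | Unmarked facets | Marked facets |
|---|---|---|---|---|
| 1 | 0∗0 | 000 | 010 | |
| 2 | 1∗0 | 100 | 110 | |
| 3 | 1∗1 | 101 | 111 | |
| 4 | 00∗ | 001 | 000 | |
| 5 | 0∗∗ | 0∗1 | 01∗ | 00∗, 0∗0 |
| 6 | ∗∗1 | ∗01 | ∗11, 0∗1 | 1∗1 |
| 7 | 1∗∗ | 10∗ | 11∗ | 1∗0, 1∗1 |
| 8 | ∗∗0 | ∗00 | ∗10 | 0∗0, 1∗0 |
| 9 | ∗∗∗ | ∗0∗ | ∗1∗ | 0∗∗, 1∗∗, ∗∗0, ∗∗1 |

The eighteen words $c,c^-$ are exactly the words whose middle letter is not $1$. Every word in the last two columns either has middle letter $1$ or occurs as $c$ or $c^-$ in an earlier row. In rows 7–9, let $c^+$ be the facet of $c$ with middle letter $1$.

For all $u,v$, the marking of the face $ucv$ contains a one-sided marking for the missing facet $uc^-v$. In rows 7–9 the same holds for $uc^+v$. We check this as follows.

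- In rows 1–4, all faces parallel to the filling direction are marked.
- In rows 5–8, one needs the square $c$ and one of its edges to be marked. For $c^-$ that edge is 00∗, 1∗1, 1∗1 and 1∗0, respectively. For $c^+$ in rows 7 and 8 it is 1∗0 and 0∗0.
- In row 9, the only unmarked word with middle letter ∗ is 0∗1. So the marking contains $[C,W]$ for $c^-$ and $[W,C]$ for $c^+$.

This gives two rules. Both also hold with $c^+$ in place of $c^-$ in rows 7–9.

*Filling.* Suppose a partial map from $B$ to $X$ or $Y$ is defined on the open box in $ucv$ opposite $uc^-v$. Then that box has a marked filler. For maps to $X$, the filler can be chosen over a given map $B\to Y$.

*Marking.* Suppose a map to $X$ or $Y$ is defined on $ucv$, and $\dim ucv\ge2$. If it sends $uc'v$ to a marked cube for every $c'$ in the column "Unmarked facets", then it sends $uc^-v$ to a marked cube. (For $c^+$, the hypothesis is on $uc^-v$.) Indeed, all remaining facets of $ucv$ are marked in $B$, so a one-sided marking extension applies.

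**Step 2: extending maps.** Let $Z$ be either the open box $\sqcap$ or the whole cube $\square^n$. Let $B(Z)\subseteq B$ consist of the faces that lie in $Z$ after deleting $t$.

The complex $B(\sqcap)$ omits just the six faces over $F$ and over the top face. Since $\varphi$ is permitted, these form two triples $ucv,uc^-v,uc^+v$ from rows 7–9. Thus each pair $ucv,uc^-v$ lies wholly inside or wholly outside $B(Z)$.

Any map to $X$ or $Y$ from the copy of $Z$ at $t=1$ extends to $B(Z)$. To construct the extension, take the rows in order. Within each row, take the faces $ucv$ of $B(Z)$ in order of increasing dimension, and apply the filling rule. Each step adds precisely $ucv$ and $uc^-v$. The same procedure works over a given map $B\to Y$.

**Step 3: following the markings.** Given any map from $B(Z)$ to $X$ or $Y$, let $x^0,x^1$ be its restrictions to $t=0,1$. For a face $w$ of $Z$ of positive dimension we have:

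1. If $x^1(w')$ is marked for all $w'\in\varphi(w)$, then $x^0(w)$ is marked.
2. If the block of $w$ is 1∗, ∗0 or ∗∗, and $x^0(w)$ is marked, then $x^1(w)$ is marked.

For (1), apply the marking rule according to the block of $w$. The blocks 00, 10, 11 use rows 1, 2, 3. The block 01 uses row 1 and then row 4. The block ∗1 uses row 5 and then row 6. The blocks 1∗, ∗0, ∗∗ use rows 7, 8, 9. For the block 0∗, the face at $t=0$ is already marked in $B$.

Statement (2) is the marking rule for $c^+$.

**Step 4: lifting against $j_M$.** Consider a lifting problem $x\colon\sqcap_M\to X$, $y\colon\square_M\to Y$, placed at $t=1$. Extend $y$ to $B$. Then extend $x$ to $B(\sqcap)$ over this extension.

By (1), restriction to $t=0$ gives a lifting problem for $j_{\varphi^{*}M}$. Choose a solution.

The faces still missing are those over $F$ and the top face with $t\in\{∗,1\}$. Add them by the filling rule for $c^+$, first over $F$ and then over the top face. The restriction to $t=1$ is marked by (2), and it solves the original problem.

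**Step 5: lifting against $e_M$.** Let $x^1\colon\square_M\to X$ send all facets other than $F$ to marked cubes. Extend it to $B$.

If $w\ne F$ is a facet, then $\varphi(w)$ consists of facets other than $F$, because $\varphi$ is permitted. By (1), the cube $x^0$ is therefore a map from the domain of $e_{\varphi^{*}M}$. Hence $x^0(F)$ is marked. By (2), so is $x^1(F)$. ∎

### From Steiner's marking to a one-sided marking

For $E\subseteq W_q$ and a fold $\varphi$, put $\varphi^{-1}E=\{w:\varphi(w)\subseteq E\}$. Write $E\rightsquigarrow E'$ if some finite sequence of these operations takes $E$ to a superset of $E'$. The operations preserve inclusions, so this relation is transitive.

**Lemma 2.** *For all $a$ and $q$, we have $S^a_q\rightsquigarrow C^a_q$.*

*Proof.* First,
$$S^b_q\subseteq\varphi^{-1}S^b_q\quad\text{for every fold }\varphi\text{ and both values of }b. \tag{3}$$
For $q=2$ this follows by inspecting $S^b_2=\{bb,\ b∗,\ ∗\bar b,\ ∗∗\}$. The general case follows because folds preserve the number of stars in the block.

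We induct on $q$. For $q\le1$ we have $S^a_q=C^a_q$. For $q\ge2$,
$$
\begin{aligned}
S^a_q=aS^a_{q-1}\cup{∗}S^{\bar a}_{q-1}
&\rightsquigarrow aS^a_{q-1}\cup{∗}C^{\bar a}_{q-1}\\
&\rightsquigarrow aS^a_{q-1}\cup{∗}W_{q-1}\\
&\rightsquigarrow aC^a_{q-1}\cup{∗}W_{q-1}\\
&\rightsquigarrow aW_{q-1}\cup{∗}W_{q-1}=C^a_q .
\end{aligned}
$$

The first step applies the induction hypothesis for $\bar a$ in the last $q-1$ positions. By (3), it retains $aS^a_{q-1}$.

The second step applies $h_a$ in the first two positions. This fold sends $∗a$ to $\varnothing$ and fixes the other five blocks that begin with $a$ or $∗$.

The third step applies the induction hypothesis for $a$ in the last $q-1$ positions.

The last step applies $f_a$ in the first two positions. This fold sends each of the six blocks beginning with $a$ or $∗$ to a set of such blocks that excludes $a\bar a$. ∎

**Proposition 3.** *Every marking containing $[S,S]$ is good.*

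*Proof.* We first show that $[C,C]$ is good. If $i=n$, it equals $[C,W]$. Otherwise apply $h_\varepsilon$ in positions $i,i+1$. The block of $F$ is the free edge $\varepsilon∗$, so this fold is permitted. It sends $∗\varepsilon$ to $\varnothing$ and fixes $∗\bar\varepsilon$ and ∗∗. Hence $h_\varepsilon^{*}[C,C]=[C,W]$, and Lemma 1 applies.

Every fold that avoids position $i$ is permitted. By Lemma 2, a sequence of folds to the right of $i$ takes $[S,S]$ to a superset of $[S,C]$. Reversing words interchanges $f_a$ and $h_a$, so a sequence of folds to the left of $i$ then gives a superset of $[C,C]$. Repeated use of Lemma 1 shows that $[S,S]$ is good. ∎

**Proof of Theorem A.** Use the model structure of (R1), and let $\rho\colon X\to Y$ have fibrant codomain. Since $[D,D]$ is contained in both one-sided markings, $Y\to\square^0$ has the RLP against the one-sided maps.

If $\rho$ has the RLP against $j_M,e_M$ for all $M\in\mathcal F$, then it has the RLP against the one-sided maps, by the hypothesis on $\mathcal F$. The converse holds by Proposition 3. So this lifting property is independent of $\mathcal F$, and it agrees with the one for $[D,D]$.

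The stated set therefore pseudo-generates the model structure of (R1). Any model structure with the same cofibrations and the same pseudo-generating set has the same fibrant objects, and the same fibrations between them. By (R2) it is the same model structure. The assertion about $T$ now follows from (R1). ∎

**Remark.** The markings $[W,W]$, which come from the one-dimensional boxes alone, do not suffice. Let $X\subset\square^2$ be a minimally marked directed path of two edges. Its cubes are determined by their vertices, and its marked edges are degenerate. So a $[W,W]$-box is filled by a degeneracy of the facet opposite $F$. Likewise, in a $[W,W]$-marked cube the facet $F$ equals its opposite, so the marking extensions hold. But $X$ is not comical, since its two edges have no composite.

## 4. Proof of Theorem B

### Sufficiency

Let $M'$ be obtained from $M$ by adding all words of dimension greater than $k$ with $i$-th letter $∗$. Then $M'\supseteq[S,S]$, so $j_{M'}$ is a trivial cofibration by Proposition 3 and (R2).

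The maps $\sqcap_M\to\sqcap_{M'}$ and $\square_M\to\square_{M'}$ are composites of pushouts of markers of dimension greater than $k$. By two-out-of-three, $j_M$ is a weak equivalence.

### A family of comical sets

We use integral cochains that vanish on degenerate cubes, with
$$\delta c(x)=\sum_{j,\eta}(-1)^{j+\eta}c(x\partial_{j,\eta}).$$
On a subcomplex of a cube, such a cochain is a function on faces. We extend a cochain of a given degree by zero to faces of other dimensions.

Fix $d\ge1$ and $m\ge0$. Define an $N$-cube of $X(d,m)$ to be a pair $(c,\lambda)$ of cochains on $\square^N$, of degrees $d$ and $m$, such that:

- **(i)** $c\ge0$ and $\delta c=0$;
- **(ii)** $\delta\lambda(z)=0$ for every face $z$ such that $c$ vanishes on $z$ and on all faces of $z$.

Cubical operators act by pullback. They preserve these conditions, since the image of a face is either a face or degenerate.

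Mark a cube of positive dimension when $c$ vanishes on its top face. In particular, all cubes of dimension greater than $d$ are marked. A map from a subcomplex of a marked cube to $X(d,m)$ is a pair of cochains on that subcomplex satisfying (i) and (ii), with $c$ vanishing on the marked faces.

**Lemma 4.** *$X(d,m)$ is a saturated comical set.*

*Proof.* Single out two adjacent positions in a cube. If a cocycle $c$ vanishes on all faces with block ∗∗, then the cocycle identity on those faces reads
$$c(u\,0{∗}\,v)+c(u\,{∗}1\,v)=c(u\,{∗}0\,v)+c(u\,1{∗}\,v). \tag{4}$$
When $c\ge0$, the vanishing of one side forces all four terms to vanish. This gives the RLP against the Rezk maps.

By Theorem A, it remains to treat one-sided box types. In dimension one, a degenerate edge is a filler.

In higher dimensions, a one-sided marking provides two adjacent positions with the following properties. The block of $F$ is an edge $e_0$. All faces with block ∗∗ are marked. So are all faces whose block is the other edge on the same side of (4) as $e_0$. Call the two remaining edges $e_1,e_2$.

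Given $(c,\lambda)$ on the box, set both cochains equal to zero on the top face. Define their values on $F$ by requiring that $\delta c$ and $\delta\lambda$ vanish on the top face. Then $\delta c(F)=0$, since $\delta\delta=0$. Equation (4) becomes
$$c(ue_0v)=c(ue_1v)+c(ue_2v). \tag{5}$$
Thus $c(F)\ge0$, and (i) holds.

It remains to check (ii) at $F$. Suppose $c$ vanishes on $F$ and all its faces. By (5), we have $c(uev)=0$ for all four edges $e$ and all $u,v$. The cocycle identity on the faces $uev$ then shows that $c(upv)$ is independent of the vertex $p$ of the square. Taking $p$ in $e_0$ shows that this value is zero. So $c=0$ on the whole cube.

By (ii) on the box, $\delta\lambda$ now vanishes on all facets other than $F$. It vanishes on $F$ too, since $\delta\delta=0$. We have constructed a marked filler.

Finally, (5) holds in any cube with this one-sided marking. It shows that $F$ is marked whenever the other facets are. ∎

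### Necessity

Suppose $w\in[S,S]\setminus M$ has dimension $d\le k$. Since $M$ contains the top face, $1\le d\le n-1$. By Lemma 4, $X(d,n-2)$ is fibrant in the given variant. We construct a map $\sqcap_M\to X(d,n-2)$ with no filler.

Let $w_0$ be obtained from $w$ by replacing its $i$-th letter by $\bar\varepsilon$. Let $c$ be the indicator function of the $d$-dimensional faces of $\square^n$ that contain $w_0$.

For a constant letter $\eta$ of $w_0$ preceded by $s$ stars, the parity of $s+\eta$ is independent of the letter. This is exactly the condition defining $[S,S]$. Consequently $w_0$ occurs with the same sign in the boundary of every $d$-face containing it. So $c$ is, up to sign, the coboundary of the indicator function of $w_0$, and it satisfies (i).

The support of $c$ consists of $w$ and some faces of the facet $F'$ opposite $F$. At least one face of $F'$ occurs, because $w$ has a constant letter. In particular, $c$ vanishes on $M$, and on $F$ and all its faces.

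Choose $j\ne i$. Let $\lambda$ be the indicator function of the two $(n-2)$-faces whose $j$-th letter is $0$ and whose $i$-th letter is constant. Then $\delta\lambda$ is nonzero exactly on $F$ and $F'$.

The pair $(c,\lambda)$ therefore satisfies (ii) on the box, and defines a map $\sqcap_M\to X(d,n-2)$.

Any filler would have the same $\lambda$, because all $(n-2)$-faces lie in the box. It would have the same $c$, because $d\le n-1$ and the cocycle identity determines $c(F)$. It would then violate (ii) at $F$. Hence $j_M$ is not a trivial cofibration. ∎

## 5. Proof of Theorem C

The unit of the geometric product is terminal, so there is a natural map $\kappa\colon X\otimes Y\to X\times Y$ of underlying cubical sets.

The pseudo Gray product $X\circledast Y$ is the geometric product with the marking pulled back along $\kappa$. Explicitly, a nondegenerate cube $x\otimes y$ is marked if and only if both factors have positive dimension or one of them is marked. By the description of colimits in §2, both $\circledast$ and $\times$ preserve colimits in each variable.

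**Proposition 5.** *If $\square$ has a connection, then $\kappa\colon X\circledast Y\to X\times Y$ is a transfinite composite of pushouts of the maps $j_{[D,D]}$ and $e_{[D,D]}$.*

*Proof.* Exchanging $0$ and $1$ if necessary, assume that $\square$ contains $\wedge=\min$.

For a map out of $[1]^n$, let $\operatorname{supp}$ denote the set of indices of the variables on which it depends. For sets of integers, write $I<J$ if every element of $I$ is smaller than every element of $J$. Every map $\psi=(\psi_1,\dots,\psi_q)$ in $\square$ is monotone and satisfies
$$\operatorname{supp}\psi_j<\operatorname{supp}\psi_{j'}\qquad(j<j'). \tag{6}$$
Indeed, this holds for the generators and is preserved by composition. By (R4), $\psi$ is surjective exactly when none of its coordinates is constant.

**Step 1: weight and level.** Every cube of $X\times Y$ is uniquely $(x\phi,y\psi)$, where $x\in X_p$ and $y\in Y_q$ are nondegenerate and $\phi,\psi$ are surjective.

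Its *weight* is $p+q$. Its *level* is the least $r\ge0$ such that
$$\operatorname{supp}\phi<\operatorname{supp}\psi_j\quad\text{for all }j>r.$$
Its *rank* is the pair (weight, level), ordered lexicographically.

A cubical operator $\alpha$ does not increase rank. If $\phi\alpha$ or $\psi\alpha$ is not surjective, the weight drops. Otherwise the weight is unchanged, and (6) for $\alpha$ shows that the level does not increase.

By (R4), every cube of $X\otimes Y$ is uniquely $(x\otimes y)\pi$ with $x,y$ nondegenerate and $\pi$ surjective. Its image under $\kappa$ is $(x\phi,y\psi)$, where $\pi=(\phi,\psi)$. So $\kappa$ is injective. Its image consists exactly of the cubes of level zero: one inclusion is (6), and a pair of level zero is a tensor product of two surjections.

We describe cubes with fixed $x,y$ by their pairs of functions $(\phi;\psi)$. By uniqueness in (R4), such a cube is degenerate exactly when this pair factors through a degeneracy or a connection of $\square$. It suffices that it factors as a function, since these maps have sections in $\square$.

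**Step 2: pairing the remaining cubes.** Let $z$ be nondegenerate of level $r\ge1$. It depends on all its variables. Let $m$ be the largest index in the supports of $\phi,\psi_1,\dots,\psi_r$.

The coordinates $\psi_{r+1},\dots,\psi_q$ define a surjection in the variables after the $m$-th. This surjection is the identity, because $z$ is nondegenerate. Thus
$$z(a,b)=\bigl(\phi(a);\ \psi_1(a),\dots,\psi_r(a),\ b\bigr),\qquad a\in[1]^m,\ b\in[1]^{q-r}.$$
Define
$$Nz(a,t,b)=\bigl(\phi(a);\ \psi_1(a),\dots,\psi_{r-1}(a),\ \psi_r(a)\wedge t,\ b\bigr).$$
This cube has the same rank as $z$, and its facet $t=1$ is $z$.

Call $z$ *capped* if $\phi$ is independent of $a_m$ and $\psi_r=\chi\wedge a_m$ for some $\chi$ independent of $a_m$. We claim that, among nondegenerate cubes of positive level, $N$ is a bijection from the uncapped cubes to the capped cubes.

Let $z$ be uncapped. The cube $Nz$ depends on all its variables. If it factored through a connection, it would be symmetric in the two adjacent variables concerned. There are three possibilities.

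- One of them is a $b$-variable. This is impossible, since that variable is itself a coordinate of $Nz$.
- Both are $a$-variables. Setting $t=1$ then shows that $z$ is degenerate.
- They are $a_m$ and $t$. Symmetry then shows that $\phi$ is independent of $a_m$, and that $\psi_r=0$ when $a_m=0$. So $z$ is capped.

Hence $Nz$ is nondegenerate. It is capped by its definition.

Conversely, let $z'$ be capped, written in the above form, and let $z$ be its facet $a_m=1$. By (6), the functions $\psi_1,\dots,\psi_{r-1}$ are independent of $a_m$. We have $\operatorname{supp}\phi<\{m\}$, whereas $\operatorname{supp}\phi<\operatorname{supp}\psi_r$ fails. So $\operatorname{supp}\phi<\operatorname{supp}\chi$ fails. In particular $\chi$ is nonconstant, and $z$ has the same rank as $z'$.

The cube $z'$ is obtained from $z$ by the formula for $N$. The cube $z$ depends on all its variables. If it factored through a connection, this would involve two $a$-variables, and $z'$ would factor through it too. If $z$ were capped, then $z'$ would factor through $a_{m-1}\wedge a_m$. So $z$ is nondegenerate and uncapped. This proves the claim.

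**Step 3: ordering the pairs.** Give the pair $(z,Nz)$ the *index* (weight, level, $\dim z$), ordered lexicographically in $\mathbb N^3$. Let $A_\tau$ consist of $X\circledast Y$, the cubes in pairs of index less than $\tau$, and their degeneracies.

Suppose $(z,Nz)$ has index $\tau$. Then all facets of $Nz$ other than $t=1$ lie in $A_\tau$. The facets $t=0$ and $b_j=\eta$ have smaller weight. For a facet $a_j=\eta$, one of the following holds.

- It has smaller rank.
- It is a degeneracy of a cube of no greater rank and of dimension less than $\dim z$.
- It is nondegenerate of the same rank. Its formula then shows that it is capped, so it equals $Nz'$ with $\dim z'=\dim z-1$.

In each case it lies in $A_\tau$.

By induction, each $A_\tau$ is a subcomplex. On underlying cubical sets, the next stage is obtained by filling one open box for each pair of index $\tau$. The union of the stages is $X\times Y$.

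**Step 4: the boxes have the required marking.** We show that $Nz$ carries the marking $[D,W]\supseteq[D,D]$ for $(i,\varepsilon)=(m+1,1)$.

A word in $[D,W]$ has the form $u{∗}v$, where $u\in W_m$ does not end in $10^s$ for any $s\ge0$. On this face the $X$-component of $Nz$ is degenerate, since it ignores $t$. We show that the map into $[1]^q$ defining the $Y$-component is not a face map, so that this component is degenerate too.

Suppose it were a face map. Only its $r$-th coordinate can depend on $t$, so that coordinate equals $t$. Thus $\psi_r$ is identically $1$ on $u$.

Since $\psi_r$ is monotone and nonconstant, $\psi_r(0,\dots,0)=0$. Evaluating at the least vertex of $u$, we find $l\in\operatorname{supp}\psi_r$ with $u_l=1$. By the condition on $u$, there is $j>l$ with $u_j=∗$.

By (6), the first $r-1$ coordinates are independent of $a_j$. The $r$-th coordinate is $t$, and the later ones involve only $b$. So the map ignores its variable $a_j$, a contradiction.

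Each pair can therefore be added by a pushout of $j_{[D,D]}$. This adds $Nz$ as a marked cube and $z$ as an unmarked cube.

**Step 5: marking $z$.** Suppose $z$ is marked in $X\times Y$, and put $n=\dim z$. Then $n\ge q\ge1$. We show that all other facets of $Nz$ are marked.

The facet $t=0$ has the same $X$-component as $z$. Its $Y$-component factors through $\square^{q-1}$, so it is degenerate.

On each remaining facet the $X$-component ignores $t$, so it is degenerate. The $Y$-component is $y\theta$ for some $\theta\colon[1]^n\to[1]^q$. It is degenerate unless $n=q$ and $\theta=\mathrm{id}$. In that case $\psi=\mathrm{id}$ as well, and $y$ is marked because $z$ is.

So a pushout of $e_{[D,D]}$ marks $z$. This completes the passage from each stage to the next. ∎

**Lemma 6.** *In every variant, $-\circledast Y$ preserves weak equivalences.*

*Proof.* This functor preserves colimits and monomorphisms, and all objects are cofibrant. It suffices to show that it is left Quillen.

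Every $Y$ is built from boundary inclusions $\partial\square^q\to\square^q$ and markers $\square^q\to\widetilde\square^q$. By (R2), it is enough to show that $f\mathbin{\hat\circledast}g$ is a trivial cofibration when $g$ is one of these maps and $f$ is a pseudo-generator from (R1). For $q=0$ the product is $f$, so assume $q\ge1$.

Suppose $f$ is a marking extension or an extra map. Then $f$ is the identity on underlying cubical sets. The marking of $x$ affects that of $x\otimes y$ only when $y$ is a vertex, and $g$ is bijective on vertices. So $f\mathbin{\hat\circledast}g$ is an isomorphism.

Suppose $f=j_{[D,D]}$ has dimension $n$ and $g$ is a boundary inclusion. The product is an open box inclusion of dimension $n+q$, whose domain has the inherited marking. This marking contains $[D,D]$, because an initial segment of a word in $D^a$ lies in $D^a$. If $n=1$, the missing facet is unmarked. If $n\ge2$, all facets are marked. The product is therefore a pushout of $j_{[D,D]}$, followed when $n\ge2$ by a pushout of $e_{[D,D]}$.

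Finally, suppose $f=j_{[D,D]}$ and $g$ is a marker. The product only marks cubes $x\otimes\mathrm{top}$, where $x$ is a vertex outside the box. So it is an isomorphism for $n\ge2$. For $n=1$ it marks the single facet $F\otimes\mathrm{top}$. All other facets, and all faces with first letter $∗$, are already marked. So it is a pushout of $e_{[D,D]}$. ∎

**Proof of Theorem C.** Assume that $\square$ has a connection. Proposition 5 shows that $\kappa$ is a natural weak equivalence. By Lemma 6 and symmetry, $\times$ preserves weak equivalences in each variable.

Let $f\colon A\to A'$ and $g\colon B\to B'$ be monomorphisms. Their pushout product is a monomorphism, as can be checked on underlying presheaves. If $f$ is trivial, then $f\times B$ and $f\times B'$ are trivial cofibrations. The map $f\times B'$ factors as a pushout of $f\times B$ followed by $f\mathbin{\hat\times}g$. So $f\mathbin{\hat\times}g$ is a weak equivalence.

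The category is cartesian closed, since it is locally presentable and $\times$ preserves colimits in each variable. The unit is cofibrant. Thus the model structure is cartesian monoidal.

Replacing $X$ and $Y$ by fibrant objects now shows that $X\times Y$ is their product in the homotopy category. The same holds in $\mathsf{sSet}^+$ by (R3). The functor $T$ preserves weak equivalences and induces an equivalence of homotopy categories, and an equivalence preserves products. Hence $T(X\times Y)\to TX\times TY$ is invertible in the homotopy category, so it is a weak equivalence.

Without connections, the classical obstruction applies [J, Remark 3.5]. The cubical set $\square^1\times\square^1$ has four vertices, five nondegenerate edges, and two nondegenerate squares attached along the same four-edge cycle. Its realization is homotopy equivalent to $S^1\vee S^2$.

Triangulating and then forgetting markings is left Quillen to the Kan–Quillen model structure, by (R2): box inclusions become inclusions of contractible complexes, and the other pseudo-generators become isomorphisms. So $\widetilde\square^1\times\widetilde\square^1$ is not weakly equivalent to a point, although $\widetilde\square^1$ is. Hence no variant is cartesian monoidal. ∎
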